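\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\fl}{\mathrm{Fl}}
\newcommand{\fraks}{\mathfrak{S}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hilb}{Hilb}

\title{Monomial presentations for the cohomology of Schubert varieties,\\ and the Adams--Reiner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

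\begin{document}
\maketitle

\begin{abstract}
The cohomology ring of a Schubert variety $X_w$ in the complete flag variety is the quotient of the coinvariant ring by an ideal $J_w$. Adams-Jessmore, Griffin and Ryan found the $w$ for which $J_w$ is generated by squarefree monomials. We remove the squarefree hypothesis. Over any field, $J_w$ is generated by monomials if and only if $w$ avoids fifteen explicit patterns, and this happens if and only if the equivariant ideal is generated by products of linear forms $x_r-y_s$. The number of such $w\in S_n$ grows like $(2+\sqrt2)^n$, against $O(n^4)$ in the squarefree case. We also give the classification for every bound on the exponents. We then show that the face ring of any simplicial complex or simplicial poset is isomorphic to that of its barycentric subdivision, as a module over the universal parameters. This proves the Adams--Reiner conjecture in full, and extends the gluing criterion behind the classification of squarefree unions of Schubert varieties to arbitrary simplicial complexes.
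\end{abstract}

\section{Introduction}

Fix a field $\bK$. Let $R_n=S/I_n$, where $S=\bK[x_1,\dots,x_n]$ and $I_n$ is generated by the elementary symmetric polynomials $e_1,\dots,e_n$. Borel \cite{Borel} identified $R_n$ with the cohomology of the variety $\fl_n$ of complete flags $V_\bullet$ in $\mathbb{C}^n$. The Schubert variety $X_w$, taken with respect to the standard flag $E_\bullet$, has cohomology $R_n/J_w$, where $J_w$ is spanned by the Schubert polynomials $\fraks_v$ with $v\not\le w$. Its torus-equivariant cohomology is likewise $R_n^T/J_w^T$, where
\[
R_n^T=\bK[x_1,\dots,x_n,y_1,\dots,y_n]/(e_k(x)-e_k(y):1\le k\le n).
\]

Gasharov and Reiner \cite{GR} found short generating sets for $J_w$ when $X_w$ is defined by inclusions, and Reiner, Woo and Yong \cite{RWY} gave generators for every $w$. The work closest to ours is that of Adams-Jessmore, Griffin and Ryan \cite[Theorem~A]{AGR}. They prove that $J_w$ is generated by squarefree monomials exactly when $w$ avoids
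\[
\calP=\{2143,\ 2341,\ 2413,\ 2431,\ 4123,\ 4213,\ 4231\}.
\]
Such a permutation is determined by four integers in $[n]$, so there are $O(n^4)$ of them. In this paper we treat arbitrary monomials.

We need two definitions. If $p$ and $q$ are the smallest and largest points moved by $w$, the \emph{core} of $w$ is the restriction of $w$ to $[p,q]$, renumbered to start at $1$. The core of the identity is empty. We write $S_n(\calQ)$ for the set of permutations avoiding every pattern in
\begin{align*}
\calQ=\{&2143,\ 23451,\ 23514,\ 23541,\ 25134,\ 31452,\ 32451,\ 41253,\\
&51234,\ 51243,\ 52134,\ 245163,\ 263415,\ 416235,\ 513462\}.
\end{align*}

\begin{thmintro}\label{thm:A}
For $w\in S_n$ and any field $\bK$, the following are equivalent.
\begin{enumerate}
\item[(1)] (Algebraic) The ideal $J_w\subseteq R_n$ is generated by monomials.
\item[(2)] (Equivariant) The ideal $J_w^T\subseteq R_n^T$ is generated by products of linear forms $x_r-y_s$.
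\item[(3)] (Combinatorial) $w\in S_n(\calQ)$. Equivalently, the core of $w$ avoids $1234$, $1243$, $2134$ and $2143$.
\item[(4)] (Geometric) For some $1\le p\le q\le n$, the variety $X_w$ is cut out by $V_t=E_t$ for all $t<p$ and all $t\ge q$, together with a list of conditions of the two kinds
\[
V_r\cap E_s\ne E_{p-1},\qquad V_r+E_s\ne E_q\qquad(p\le r,s<q).
\]
\end{enumerate}
In this case $J_w$ is generated by the variables $x_t$ with $t\notin[p,q]$, by $(x_p\cdots x_r)^{s-p+1}$ for each condition of the first kind, and by $(x_{r+1}\cdots x_q)^{q-s}$ for each condition of the second kind. The number of these permutations is
\[
(2+\sqrt2)^{n-1}+(2-\sqrt2)^{n-1}-2^{n+1}+\binom{n+2}{2}=1,\ 2,\ 6,\ 23,\ 93,\ 364,\ \dots
\]
\end{thmintro}

\begin{example}
The variety $X_{35142}$ is not defined by inclusions. It is cut out by $V_1\cap E_3\ne0$, $V_3\cap E_1\ne0$ and $V_3+E_3\ne E_5$, so
$J_{35142}=(x_1^3,\ x_1x_2x_3,\ x_4^2x_5^2)$.
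In contrast, $X_{23451}$ is smooth, but its ideal is not generated by monomials.
\end{example}

The main difficulty is to show that (1) implies (3), because a polynomial with many terms can equal a monomial in $R_n$. Our method identifies monomials that must occur in any monomial generating set, so it also controls exponents. For $w\in S_n$ put
\[
\alpha_w(r,s)=\#\{t\le r:w(t)\le s\},\qquad \beta_w(r,s)=\#\{t>r:w(t)>s\}.
\]
Following Fulton \cite{Fulton}, up to a change of conventions, call $(r,s)\in[n-1]^2$ an \emph{essential pair} of $w$ if $w(r)\le s<w(r+1)$ and $w^{-1}(s)\le r<w^{-1}(s+1)$.

\begin{thmintro}\label{thm:B}
Let $k\ge1$, and let $v\in S_N$ be the core of $w$. Then $J_w$ is generated by monomials with all exponents at most $k$ if and only if each essential pair $(r,s)$ of $v$ satisfies
\[
\bigl(\alpha_v(r,s)=1\text{ and }s\le k\bigr)\qquad\text{or}\qquad\bigl(\beta_v(r,s)=1\text{ and }N-s\le k\bigr).
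\]
\end{thmintro}

The classification in \cite[Theorem~A]{AGR} is the case $k=1$; see Corollary~\ref{cor:squarefree}.

Our remaining theorems concern quotients of $R_n$ by arbitrary Stanley--Reisner ideals. Let $\Delta$ be a finite simplicial complex of dimension $d-1$, with face ring $\bK[\Delta]$ and barycentric subdivision $\Sd\Delta$. The images $\theta_1,\dots,\theta_d$ of $e_1,\dots,e_d$ in $\bK[\Delta]$ are its \emph{universal parameters}. The polynomial ring $\bK[\theta]$ also acts on $\bK[\Sd\Delta]$, with $\theta_k$ acting as the sum of the variables of the $k$-element faces. Adams and Reiner \cite[Conjecture~6.1]{AR} conjectured that
\begin{equation}\label{eq:AR}
\Tor_r^{\bK[\theta]}(\bK[\Delta],\bK)_N\ \cong\ \bigoplus_{\substack{U\subseteq[d]\\ \wt U=N}}\widetilde H^{\#U-r-1}(\Sd_U\Delta;\bK).
\end{equation}
Here $\wt U$ is the sum of the elements of $U$, and $\Sd_U\Delta$ is the order complex of the faces whose size lies in $U$. Their conjecture covers all \emph{boolean complexes} (simplicial posets). It also asserts that, for any group $G$ of automorphisms of $\Delta$, the two sides have the same class in the Grothendieck group of $\bK G$-modules.

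The cases treated in \cite{AR} include the Cohen--Macaulay complexes, and \cite[Theorem~D]{AGR} proves \eqref{eq:AR} for complexes with at most two minimal nonfaces of size at least two. Murai asked whether $\bK[\Delta]$ and $\bK[\Sd\Delta]$ are in fact isomorphic $\bK[\theta]$-modules; see \cite[Question~1.1]{BM}. Blum-Smith and Marques \cite{BM} constructed a $G$-equivariant isomorphism when $\Delta$ is Cohen--Macaulay and $|G|$ is invertible in $\bK$. They also showed that an equivariant isomorphism can fail to exist in characteristic $2$.

\begin{thmintro}\label{thm:C}
Let $\Delta$ be a finite boolean complex and $\bK$ a field. There are graded $\bK[\theta]$-module isomorphisms
\[
\phi_\Gamma\colon\bK[\Gamma]\longrightarrow\bK[\Sd\Gamma],
\]
one for each subcomplex $\Gamma\subseteq\Delta$, that commute with restriction to subcomplexes. If $G$ is a group of automorphisms of $\Delta$ with $|G|$ invertible in $\bK$, then $\phi_\Delta$ can be chosen $G$-equivariant. The Adams--Reiner conjecture holds for every $\Delta$, every field and every group of automorphisms, with no condition on its order.
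\end{thmintro}

Compatibility with subcomplexes has a consequence for unions of Schubert varieties. For a Bruhat antichain $\calW$, put $J_\calW=\bigcap_{w\in\calW}J_w$. By \cite[Theorem~B]{AGR}, this ideal is generated by squarefree monomials exactly when $\calW\subseteq S_n(\calP)$ and
\[
\bigcap_{w\in\calW}(I_n+I_{\Delta_w})=I_n+\bigcap_{w\in\calW}I_{\Delta_w},
\]
where $\Delta_w$ is the doubly pruned complex attached to $w$. The same theorem decides when this equality holds for those complexes. We decide it for all complexes, and measure its failure. Let $Z_U(\Delta)=\widetilde H_{\#U-1}(\Sd_U\Delta;\bK)$. Since $\dim\Sd_U\Delta\le\#U-1$, this is a space of cycles, and $Z_U(\Gamma)\subseteq Z_U(\Delta)$ for $\Gamma\subseteq\Delta$.

\begin{thmintro}\label{thm:D}
Let $\Delta_1,\dots,\Delta_l$ be simplicial complexes on $[n]$, with union $\Delta$. Then
\begin{align*}
\hilb\bigl(S/(I_n+I_\Delta);t\bigr)&=\sum_{U\subseteq[n]}t^{\wt U}\dim Z_U(\Delta),\\
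\hilb\left(\frac{\bigcap_a(I_n+I_{\Delta_a})}{I_n+I_\Delta};t\right)&=\sum_{U\subseteq[n]}t^{\wt U}\dim\frac{Z_U(\Delta)}{\sum_aZ_U(\Delta_a)}.
\end{align*}
In particular, $\bigcap_a(I_n+I_{\Delta_a})=I_n+I_\Delta$ if and only if $Z_U(\Delta)=\sum_aZ_U(\Delta_a)$ for every $U$.
\end{thmintro}

The first formula gives the Poincar\'e polynomial of every union of Schubert varieties whose ideal is generated by squarefree monomials.

Finally, \cite{AGR} asks whether the squarefree classification persists equivariantly, with products of the forms $x_r-y_s$ replacing monomials. The answer is yes for one Schubert variety (Corollary~\ref{cor:squarefree}) and no for unions (Proposition~\ref{prop:example}).

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:background} fixes conventions. Section~\ref{sec:monomials} contains the computations with monomials in $R_n$, and Section~\ref{sec:patterns} the combinatorics of $\calQ$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Section~\ref{sec:AR}, which is independent of Sections~\ref{sec:background}--\ref{sec:proofs}. Section~\ref{sec:example} gives the example for unions.

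\medskip\noindent\textbf{Future work.}
We do not classify the unions whose ideal is generated by arbitrary monomials. An answer cannot restrict the individual components. Indeed, the union of all Schubert varieties of dimension $\ell$ has the monomial ideal $(x_1,\dots,x_n)^{\ell+1}$.

\section{Background}\label{sec:background}

\subsection{Bruhat order}

Write $\sigma_k$ for the simple transposition $(k\ k+1)$ and $w_0$ for the longest permutation. Compare two sets of integers of equal size entry by entry, after sorting. We use three standard descriptions of Bruhat order \cite[Chapter~2]{BB}.
\begin{itemize}
\item $v\le w$ if and only if $\alpha_v(r,s)\ge\alpha_w(r,s)$ for all $r,s$. Since $\alpha_v(r,s)-\beta_v(r,s)=r+s-n$, one may use $\beta$ in place of $\alpha$.
\item $v\le w$ if and only if $v([r])\le w([r])$ for all $r$, and it suffices to check the descents $r$ of $v$ \cite[Theorem~2.6.3]{BB}. The condition at $r$ is equivalent to $v([r+1,n])\ge w([r+1,n])$.
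\item Given any reduced word for $w$, the elements $v\le w$ are the products of its subwords, and each has a reduced word among these subwords.
\end{itemize}
In particular, $\sigma_k\le w$ if and only if $w([k])\ne[k]$. We call $w$ \emph{indecomposable} if this holds for all $k\in[n-1]$.

On the Schubert cell of $v$ we have $\dim(V_r\cap E_s)=\alpha_v(r,s)$. So the conditions in Theorem~\ref{thm:A}(4) define a union of cells. The equalities $V_t=E_t$ say that $v$ fixes every point outside $[p,q]$. Given this, the two kinds of condition say, respectively, that
\begin{equation}\label{eq:conditions}
v(t)\le s\text{ for some }t\in[p,r],\qquad v(t)>s\text{ for some }t\in[r+1,q].
\end{equation}

\subsection{Schubert polynomials and the ideals $J_L$}

For the facts in this subsection see \cite{Macdonald,AF}. Let $\partial_kf=(f-\sigma_kf)/(x_k-x_{k+1})$, and let $\partial_v=\partial_{k_1}\cdots\partial_{k_l}$ for a reduced word $v=\sigma_{k_1}\cdots\sigma_{k_l}$. The $\fraks_v$ form a basis of $R_n$. The coefficient $\lambda_v(f)$ of $\fraks_v$ in $f$ is the constant term of $\partial_vf$. We write $\frakm=(x_1,\dots,x_n)$, and say that a polynomial lies in an ideal of $R_n$ when its image does.

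Call an exponent vector a \emph{staircase} if it is a rearrangement of $(0,1,\dots,n-1)$. The operator $\partial_{w_0}$ is antisymmetrization followed by division by the Vandermonde determinant. Hence a monomial $x^d$ of degree $\binom n2$ equals $\pm\fraks_{w_0}$ in $R_n$ if $d$ is a staircase, and is zero otherwise.

For $f\in R_n^T$ and $v\in S_n$, let $f|_v\in\bK[y]$ be obtained by substituting $x_t=y_{v(t)}$. We say that $f$ \emph{vanishes at} $v$ if $f|_v=0$. Let $\bar f\in R_n$ be obtained by setting $y=0$. The double Schubert polynomials $\fraks_v(x;y)$ form a homogeneous $\bK[y]$-basis of $R_n^T$ and specialize to the $\fraks_v$. As polynomials, they are unchanged under $S_n\subset S_{n+1}$. They satisfy $\fraks_v(x;y)|_{v'}=0$ unless $v\le v'$, and $\fraks_v(x;y)|_v\ne0$.

For a lower order ideal $L\subseteq S_n$, let $J_L$ be the $\bK$-span of the $\fraks_v$ with $v\notin L$, and let $J_L^T$ be the $\bK[y]$-span of the corresponding $\fraks_v(x;y)$. These are the ideals of the union of the cells indexed by $L$. By the triangularity just recalled,
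\begin{equation}\label{eq:vanishing}
J_L^T=\{f\in R_n^T:f|_v=0\text{ for all }v\in L\}.
\end{equation}
We have $J_L=J_L^T/(y)J_L^T$. By the graded Nakayama lemma, homogeneous elements of $J_L^T$ generate it as soon as their specializations generate $J_L$.

\subsection{Restriction and symmetry}

Let $W=[\nu+1,\nu+m]\subseteq[n]$. For $v\in S_m$, let $\hat v\in S_n$ be the copy of $v$ on $W$, fixing all other points. Define $\rho_W\colon R_n\to R_m$ by $x_{\nu+t}\mapsto x_t$ for $t\in[m]$ and $x_t\mapsto0$ for $t\notin W$. This map is onto, and its kernel is generated by the variables outside $W$. The operator $\partial_{\hat v}$ is linear over those variables, so
\begin{equation}\label{eq:restrict}
\lambda_{\hat v}=\lambda_v\circ\rho_W,\qquad J_{\hat L}=\rho_W^{-1}(J_L)
\end{equation}
for $v\in S_m$ and any lower order ideal $L\subseteq S_m$.

Let $\omega$ be the involution $x_t\mapsto-x_{n+1-t}$ of $R_n$. It conjugates $\partial_k$ to $\partial_{n-k}$, so it sends $\fraks_v$ to $\fraks_{w_0vw_0}$ and $J_w$ to $J_{w_0ww_0}$. It preserves monomials up to sign.

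\section{Monomials in coinvariant rings}\label{sec:monomials}

We will show that certain monomials are not in $J_w$ by multiplying them by elements that annihilate $J_w$. Such elements come from the following standard use of localization.

\begin{lemma}\label{lem:annihilate}
If $g\in R_n^T$ vanishes at every $v\not\le w$, then $\bar gJ_w=0$.
\end{lemma}

\begin{proof}
For $f\in J_w^T$, the product $gf$ vanishes at every permutation. It is therefore zero by \eqref{eq:vanishing} with $L=S_n$. Now set $y=0$.
\end{proof}

Fix $i,j\ge1$ and put $m=i+j$. Define two elements of $S_m$ in one-line notation:
\[
u=u_{i,j}=(j+1,\dots,m,\ 1,\dots,j),\qquad z=z_{i,j}=(j+2,\dots,m,\ j,\ j+1,\ 1,\dots,j-1).
\]
The permutation $u$ is dominant, with $\ell(u)=ij$ and $\fraks_u=(x_1\cdots x_i)^j$. Conjugation by $w_0$ sends $u_{i,j}$ to $u_{j,i}$ and $z_{i,j}$ to $z_{j,i}$.

\begin{lemma}\label{lem:band}
Let $v\in S_m$.
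\begin{enumerate}
\item[(a)] $v\le u$ if and only if $t-i\le v(t)\le t+j$ for all $t$.
\item[(b)] If $t-i-1\le v(t)\le t+j+1$ for all $t$, and $v([i])\ne[j+1,m]$, then $v\le z$.
\item[(c)] If $v<u$, then $v\le z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le i$, the set $u([r])$ is the largest $r$-subset of $[1,r+j]$. For $r\ge i$, the set $u([r+1,m])$ is the smallest $(m-r)$-subset of $[r+1-i,m]$. This gives (a).

For $r<i$, the set $z([r])$ is the largest $r$-subset of $[1,r+j+1]$. For $r>i$, the set $z([r+1,m])$ is the smallest $(m-r)$-subset of $[r-i,m]$. Finally, $z([i])$ is the largest $i$-subset of $[m]$ other than $[j+1,m]$. This gives (b).

The inequalities in (a), together with $v([i])=[j+1,m]$, force $v=u$. So (c) follows from (b).
\end{proof}

The next proposition is the main step towards Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{proposition}\label{prop:local}
Suppose that a monomial $x^a$ lies in $J_z\subseteq R_m$ and that $\lambda_u(x^a)\ne0$. Then $x^a$ is $(x_1\cdots x_i)^j$ or $(x_{i+1}\cdots x_m)^i$.
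\end{proposition}

\begin{proof}
Note that $x^a$ has degree $ij$. For $\epsilon\in\{0,1\}$, let $g_\epsilon$ be the product of the forms $x_t-y_s$ over all $(t,s)\in[m]^2$ with $s>t+j+\epsilon$ or $s<t-i-\epsilon$. Then $\bar g_0=x^c$ and $\bar g_1=x^{c'}$, where
\[
c=(i-1,\dots,1,0,\ 0,1,\dots,j-1),\qquad c'_t=\max(c_t-1,0).
\]
The zeros of $c$ are in positions $i$ and $i+1$. We call $[1,i]$ and $[i+1,m]$ the first and second \emph{blocks}.

\medskip\noindent\textbf{Step 1: $d=a+c$ is a staircase.}
By Lemmas~\ref{lem:annihilate} and~\ref{lem:band}(a), we have $x^cJ_u=0$. The only $v\le u$ of length $ij$ is $u$ itself, so $x^a-\lambda_u(x^a)\fraks_u\in J_u$. Therefore
\[
x^{a+c}=\lambda_u(x^a)\,x^c\,(x_1\cdots x_i)^j=\lambda_u(x^a)\,x^{(m-1,\dots,j,\,0,\dots,j-1)}\ne0
\]
in the top degree of $R_m$.

\medskip\noindent\textbf{Step 2: if $t,t'$ lie in different blocks and $d_t=d_{t'}+1$, then $t\in\{i,i+1\}$.}
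By Lemma~\ref{lem:band}(b), the element $g_1\cdot(x_1+\dots+x_i-y_{j+1}-\dots-y_m)$ vanishes at every $v\not\le z$. Lemma~\ref{lem:annihilate} gives
\[
(x_1+\dots+x_i)\,x^{a+c'}=0.
\]
Suppose $t\notin\{i,i+1\}$. Then $c'_t=c_t-1$, so $x^d/x_t$ is a multiple of $x^{a+c'}$, and hence $(x_1+\dots+x_i)\,x^d/x_t=0$. But $x^d/x_t$ has equal exponents in positions $t$ and $t'$, and $x_k\,x^d/x_t$ has a staircase exponent exactly when $k\in\{t,t'\}$. Exactly one of these two indices is at most $i$. So the product equals $\pm\fraks_{w_0}$, a contradiction.

\medskip\noindent\textbf{Step 3: reduction to one block.}
The index $t$ with $d_t=0$ has $c_t=0$, so it is $i$ or $i+1$. Applying $\omega$ exchanges $i$ with $j$ and reverses $a$, $c$ and $d$. We may therefore assume that $d_{i+1}=0$.

List the indices in increasing order of $d_t$. The list starts with $i+1$, and by Step 2 it can change blocks only on arriving at $i$. So it consists of the whole second block, then $i$, then the rest of the first block. Both $d$ and $c$ now take the values $0,\dots,j-1$ on the second block, and $d\ge c$ entrywise. Thus
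\[
a_t=0\ \ (t>i),\qquad a_i=d_i=j,\qquad d_t>j\ \ (t<i).
\]

\medskip\noindent\textbf{Step 4: $a_k\ge j$ for all $k<i$.}
Suppose $a_k<j$ for some $k<i$. Form $g$ from $g_1$ by replacing the factors that involve $x_k$ with $\prod_{s=j+1}^m(x_k-y_s)$. If $g|_v\ne0$, then $v(k)\le j$, and $v$ satisfies the hypotheses of Lemma~\ref{lem:band}(b). So Lemma~\ref{lem:annihilate} gives $x^b=\bar g\,x^a=0$, where
\[
b_k=a_k+i\le m-1,\qquad b_t=a_t+c'_t\le d_t\quad(t\ne k).
\]
Define a staircase $d'$ by setting $d'_k=m-1$, lowering by one each entry of $d$ that exceeds $d_k$, and keeping the other entries. If $d_t>d_k$, then $t<i$ by Step 3, so $b_t=d_t-1=d'_t$. Hence $b\le d'$ entrywise. This gives $x^{d'}=0$, a contradiction.

Since $x^a$ has degree $ij$, Steps 3 and 4 show that $x^a=(x_1\cdots x_i)^j$.
\end{proof}

The two remaining monomials are excluded when $w$ reaches past the corresponding end of the interval.

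\begin{lemma}\label{lem:spill}
Let $W=[\nu+1,\nu+m]\subseteq[n]$ with $\nu\ge1$. If $w\in S_n$ satisfies $\hat z\le w$ and $\sigma_\nu\le w$, then $(x_{\nu+1}\cdots x_{\nu+i})^j\notin J_w$.
\end{lemma}

\begin{proof}
Shift all indices down by $\nu$, so that $W=[1,m]$ and $\sigma_0\le w$. Put $f=(x_1\cdots x_i)^j$. A reduced word for $u$ is
\[
u=(\sigma_j\cdots\sigma_1)(\sigma_{j+1}\cdots\sigma_2)\cdots(\sigma_{m-1}\cdots\sigma_i).
\]
Let $u'=\sigma_ju$. By Lemma~\ref{lem:band}(c), $u'\le z\le w$. Since $u$ avoids $321$, all its reduced words are related by commutations \cite[Theorem~2.1]{BJS}. So every reduced word for $u'$ contains $\sigma_1$ at most once.

A reduced word for $w$ contains a reduced subword for $u'$, and also a letter $\sigma_0$. This letter commutes with every letter of the subword except $\sigma_1$. Adjoining it shows that $\sigma_0u'\le w$ or $u'\sigma_0\le w$. Both elements have length $\ell(u')+1$. It now suffices to show that $\lambda_{\sigma_0u'}(f)$ and $\lambda_{u'\sigma_0}(f)$ are both nonzero.

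Recall that $\partial_{t+k-1}\cdots\partial_t(x_t^e)=h_{e-k}(x_t,\dots,x_{t+k})$, where $h_e$ is the complete homogeneous symmetric polynomial. Apply this to the factors of the reduced word above, from right to left. For any $\varphi\in\bK[x_0,x_1]$ we obtain
\[
\partial_{u'}\bigl(\varphi\cdot(x_2\cdots x_i)^j\bigr)=\partial_{j-1}\cdots\partial_1\varphi.
\]
Consequently
\[
\partial_0\partial_{u'}f=\partial_0(x_1+\dots+x_j)=-1,\qquad
\partial_{u'}\partial_0f=-\partial_{j-1}\cdots\partial_1h_{j-1}(x_0,x_1)=-1.\qedhere
\]
\end{proof}

\section{Pattern avoidance and essential pairs}\label{sec:patterns}

Put $\calQ_0=\{1234,1243,2134,2143\}$. An occurrence of one of these patterns is a pair of entries lying to the left of, and below, another pair. Note that $\alpha_w$ and $\beta_w$ are both positive at every essential pair. Part (a) of the next lemma is due to Fulton \cite{Fulton}.

\begin{lemma}\label{lem:essential}
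Let $v,w\in S_n$.
\begin{enumerate}
\item[(a)] $v\le w$ if and only if $\alpha_v\ge\alpha_w$, or equivalently $\beta_v\ge\beta_w$, at every essential pair of $w$.
\item[(b)] $w$ avoids $\calQ_0$ if and only if $\min(\alpha_w,\beta_w)=1$ at every essential pair of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a pair $(r,s)$ at which $\alpha_w,\beta_w\ge1$. If it is not essential, one of the following moves is available:
\begin{itemize}
\item decrease $r$ by one if $w(r)>s$, or increase it by one if $w(r+1)\le s$;
\item decrease $s$ by one if $w^{-1}(s)>r$, or increase it by one if $w^{-1}(s+1)\le r$.
\end{itemize}
Each move raises one of $\alpha_w,\beta_w$ by one and fixes the other. No move decreases $\alpha_w-\alpha_v$. So the process ends, and it ends at an essential pair.

For (a), if $v\not\le w$, start from a pair with $\alpha_v<\alpha_w$, and hence $\beta_v<\beta_w$. For (b), observe that $w$ contains a member of $\calQ_0$ exactly when some pair has $\alpha_w,\beta_w\ge2$, and start from such a pair.
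\end{proof}

\begin{lemma}\label{lem:patterns}
A permutation avoids $\calQ$ if and only if its core avoids $\calQ_0$.
\end{lemma}

\begin{proof}
No pattern in $\calQ$ begins with its smallest entry or ends with its largest. So any occurrence of one lies inside the core. Each pattern in $\calQ$ contains a member of $\calQ_0$, which proves one direction.

Conversely, suppose that the core $v\in S_N$ contains a member of $\calQ_0$. We may assume that $v$ avoids $2143$. Then every entry of $v$ belongs to an inversion. Otherwise that entry splits $v$ into a lower left part and an upper right part. Both parts contain an inversion, because $v(1)\ne1$ and $v(N)\ne N$, and this produces $2143$.

Suppose $v$ contains $1243$. Adjoin an entry that forms an inversion with the $1$ of this occurrence. The new entry is the first or the smallest of the five. The result is one of $21354$, $31254$, $23154$, which contain $2143$, or one of $41253$, $51243$, $23514$, $23541$, which lie in $\calQ$. The case of $2134$ follows by conjugating with $w_0$, which preserves $\calQ$.

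Finally, suppose $v$ avoids $2143$, $1243$ and $2134$, and has an increasing subsequence $ABCD$. Choose an entry $P$ that forms an inversion with $A$. The entries of $ABCD$ that form inversions with $P$ are an initial segment. This segment contains $C$, since otherwise $P,A,C,D$ would form $2134$. If it contains $D$, we have found $23451$ or $51234$. So we may assume that it is $ABC$. By symmetry we may also assume that some entry $P'$ forms inversions with exactly $B$, $C$ and $D$.

Now $P$ either precedes $A$ and has value between $C$ and $D$, or is smaller than $A$ and has position between $C$ and $D$. Similarly, $P'$ either follows $D$ and has value between $A$ and $B$, or is larger than $D$ and has position between $A$ and $B$. The four combinations give $513462$, $416235$, $245163$ and $263415$.
\end{proof}

Avoiding $\calQ_0$ amounts to avoiding a single partially ordered pattern of length four, a subject studied by Gao and Kitaev \cite{GK}. We include the short count of $S_n(\calQ_0)$ because we need it for $S_n(\calQ)$.

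\begin{proposition}\label{prop:count}
For $n\ge1$, we have $\#S_n(\calQ)=(2+\sqrt2)^{n-1}+(2-\sqrt2)^{n-1}-2^{n+1}+\binom{n+2}2$.
\end{proposition}

\begin{proof}
Let $a_n=\#S_n(\calQ_0)$, and let $n\ge3$. If $w$ avoids $\calQ_0$, then $n-1$ or $n$ occupies one of the first two positions. An entry $n-1$ or $n$ in one of these positions lies in no occurrence of a member of $\calQ_0$. Inclusion--exclusion over the four possibilities, of which two pairs are compatible, gives $a_n=4a_{n-1}-2a_{n-2}$. As $a_1=1$ and $a_2=2$, we get $2a_n=(2+\sqrt2)^{n-1}+(2-\sqrt2)^{n-1}$.

Let $N\ge2$. A permutation in $S_N$ that begins with $1$ avoids $\calQ_0$ exactly when no other entry is followed by two larger ones. There are $2^{N-2}$ of these. By symmetry, $2^{N-2}$ members of $S_N(\calQ_0)$ end with $N$, and exactly one member does both. So the number of cores of size $N$ that avoid $\calQ_0$ is $c_N=a_N-2^{N-1}+1$.

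By Lemma~\ref{lem:patterns}, the number $b_n=\#S_n(\calQ)$ equals $1+\sum_{N=2}^n(n-N+1)c_N$. Hence $b_1=1$, $b_2=2$, and $b_n-2b_{n-1}+b_{n-2}=c_n$ for $n\ge3$. The sequence $2a_n-2^{n+1}+\binom{n+2}2$ has the same initial values and satisfies the same recurrence.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}

\subsection{The geometric conditions give monomial generators}

This is the easier direction. Its non-equivariant content can also be extracted from the generators in \cite{RWY}. It applies whether or not the conditions define an irreducible variety.

\begin{proposition}\label{prop:sufficient}
Let $L$ be the lower order ideal defined by a list of conditions as in Theorem~\ref{thm:A}(4). Then $J_L^T$ is generated by the forms $x_t-y_t$ with $t\notin[p,q]$, together with
\[
\prod_{t=p}^{r}\prod_{k=p}^{s}(x_t-y_k)\qquad\text{or}\qquad\prod_{t=r+1}^{q}\prod_{k=s+1}^{q}(x_t-y_k)
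\]
for each condition of the first or second kind, respectively. Their specializations at $y=0$ generate $J_L$.
\end{proposition}

\begin{proof}
By \eqref{eq:conditions}, these elements vanish on $L$, so they lie in $J_L^T$. It suffices to show that their specializations generate $J_L$. By \eqref{eq:restrict}, we may assume that $[p,q]=[1,n]$.

Let $v\notin L$, and suppose first that $v$ violates a condition $(r,s)$ of the first kind. Then $\alpha_v(r,s)=0$. Given $t\le r$ and $k\le s$, choose $v'\in S_{2n}$ with $v'(t)=k$ and $v'(t')=n+t'$ for all other $t'\in[n]$. Then $\alpha_{v'}(r,s)>0$, so $v\not\le v'$ and $\fraks_v(x;y)|_{v'}=0$. The variables $y_{n+t'}$ do not occur in $\fraks_v(x;y)$, so this polynomial is divisible by $x_t-y_k$. It is therefore divisible by the product of all these forms, and $\fraks_v$ is divisible by $(x_1\cdots x_r)^s$.

If $v$ violates a condition of the second kind, then applying $\omega$ shows that $\fraks_v$ is a multiple of $(x_{r+1}\cdots x_n)^{n-s}$ in $R_n$. The $\fraks_v$ with $v\notin L$ span $J_L$, so we are done.
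\end{proof}

\subsection{Monomial generation implies pattern avoidance}

We first handle decomposable cores, by a degree-one version of the telescoping argument in \cite[Section~5.2]{AGR}.

\begin{lemma}\label{lem:decomposable}
Suppose $w(1)\ne1$, $w(n)\ne n$, and $J_w$ is generated by monomials. Then $w$ is indecomposable.
\end{lemma}

\begin{proof}
Suppose not, and let $[k_1,k_2]$ be a maximal interval of indices $k$ with $\sigma_k\not\le w$. Since $\sigma_1,\sigma_{n-1}\le w$, both $\sigma_{k_1-1}$ and $\sigma_{k_2+1}$ exist and are below $w$. The functional $\mu=\sum_{k=k_1}^{k_2}\lambda_{\sigma_k}$ kills every variable except $x_{k_1}$ and $x_{k_2+1}$. Neither of these lies in $J_w$, because $\lambda_{\sigma_{k_1-1}}(x_{k_1})=-1$ and $\lambda_{\sigma_{k_2+1}}(x_{k_2+1})=1$. The degree-one part of $J_w$ is spanned by variables, so $\mu$ kills it. But $\fraks_{\sigma_{k_1}}\in J_w$ and $\mu(\fraks_{\sigma_{k_1}})=1$.
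\end{proof}

The permutation $\hat u$ constructed in the next proof is the bigrassmannian permutation attached to an essential pair; see \cite{LS} and \cite[Section~4]{RWY}.

\begin{proposition}\label{prop:necessary}
Let $w\in S_n$ be indecomposable, and let $(r,s)$ be an essential pair of $w$. Write $\alpha=\alpha_w(r,s)$ and $\beta=\beta_w(r,s)$. There is a linear functional $\lambda$ on $R_n$ that is nonzero on $J_w$, is zero on $\frakm J_w$, and has the following property. If $x^a\in J_w$ and $\lambda(x^a)\ne0$, then either
\[
\alpha=1\ \text{ and }\ x^a=(x_1\cdots x_r)^s,\qquad\text{or}\qquad\beta=1\ \text{ and }\ x^a=(x_{r+1}\cdots x_n)^{n-s}.
\]
In particular, every set of monomials that generates $J_w$ contains a monomial satisfying one of these alternatives.
\end{proposition}

\begin{proof}
Put $\nu=\alpha-1$, $i=r-\nu$, $j=s-\nu$ and $m=i+j$. Since $\alpha-\beta=r+s-n$, the interval $W=[\nu+1,\nu+m]$ equals $[\alpha,n+1-\beta]$. Let $\hat u$ and $\hat z$ be the copies of $u_{i,j}$ and $z_{i,j}$ on $W$, and take $\lambda=\lambda_{\hat u}$.

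We claim that $\hat z\le w$. The permutation $w$ has $i-1$ entries greater than $s$ in positions at most $r$. Because $(r,s)$ is essential, these entries are at least $s+2$ and lie in positions at most $r-1$. Likewise, $w$ has $j-1$ entries that are at most $s-1$ and lie in positions at least $r+2$. Now
\[
\hat z([r-1])=[1,\nu]\cup[s+2,s+i]
\]
is the smallest set of its size with $i-1$ elements at least $s+2$. Similarly,
\[
\hat z([r+2,n])=[\nu+1,s-1]\cup[\nu+m+1,n]
\]
is the largest set of its size with $j-1$ elements at most $s-1$. The only possible descents of $\hat z$ are $r-1$ and $r+1$, so the claim follows.

We have $\alpha_{\hat u}(r,s)=\alpha-1$, so $\hat u\not\le w$. Thus $\fraks_{\hat u}\in J_w$, and $\lambda$ is nonzero on $J_w$. By Lemma~\ref{lem:band}(c), every $v<\hat u$ is below $w$. Hence the homogeneous elements of $J_w$ of degree less than $\ell(\hat u)$ lie in the ideal $J_{\hat u}$, which $\lambda$ kills. It follows that $\lambda(\frakm J_w)=0$.

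Now let $x^a\in J_w$ with $\lambda(x^a)\ne0$. By \eqref{eq:restrict}, $x^a$ involves only the variables in $W$, and $\lambda_u(\rho_Wx^a)\ne0$. Also $\rho_Wx^a\in J_z$, because $\hat z\le w$. Proposition~\ref{prop:local} shows that $x^a$ is
\[
(x_\alpha\cdots x_r)^j\qquad\text{or}\qquad(x_{r+1}\cdots x_{n+1-\beta})^i.
\]
In the first case, $\alpha\ge2$ would contradict Lemma~\ref{lem:spill}, since $w$ is indecomposable. So $\alpha=1$ and $j=s$. In the second case, the same argument applied after $\omega$ gives $\beta=1$, and then $i=n-s$.

Finally, $J_w$ is spanned modulo $\frakm J_w$ by any generating set. So $\lambda$ is nonzero on some generator.
\end{proof}

\subsection{The proofs of Theorems A and B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The identity has $J_w=\frakm$, and there is nothing to prove. Otherwise, \eqref{eq:restrict} shows that $J_w$ is generated by monomials with exponents at most $k$ if and only if the same is true of $J_v$.

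Suppose $J_v$ is so generated. Then $v$ is indecomposable by Lemma~\ref{lem:decomposable}. Proposition~\ref{prop:necessary} gives the stated alternative at each essential pair.

Conversely, suppose the alternative holds. By Lemma~\ref{lem:essential}(a), the set $\{v':v'\le v\}$ is defined by one condition for each essential pair. We may take this condition to be $\alpha_{v'}(r,s)\ge1$ with $s\le k$, or $\beta_{v'}(r,s)\ge1$ with $N-s\le k$. These are conditions of the form \eqref{eq:conditions} with $[p,q]=[1,N]$. Proposition~\ref{prop:sufficient} gives generators with exponents at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The two forms of (3) agree by Lemma~\ref{lem:patterns}. Setting $y=0$ shows that (2) implies (1). Theorem~\ref{thm:B} with $k$ large, together with Lemma~\ref{lem:essential}(b), shows that (1) implies (3).

Assume (3). For the identity, (4) holds with $p=q=1$. Otherwise let $[p,q]$ be the interval occupied by the core $v$. The permutations below $w$ are the copies on $[p,q]$ of those below $v$. By both parts of Lemma~\ref{lem:essential}, they are defined by conditions of the form \eqref{eq:conditions}. This is (4).

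Proposition~\ref{prop:sufficient} shows that (4) implies (2), and gives the stated generators. The enumeration is Proposition~\ref{prop:count}.
\end{proof}

\begin{corollary}\label{cor:squarefree}
The following are equivalent: $w\in S_n(\calP)$; the ideal $J_w$ is generated by squarefree monomials; the ideal $J_w^T$ is generated by products of forms $x_r-y_s$ in which no $x_r$ is repeated.
\end{corollary}

\begin{proof}
Let $v\in S_N$ be the core. At an essential pair, $s=1$ forces $\alpha_v=1$, and $s=N-1$ forces $\beta_v=1$. Moreover, an essential pair with second coordinate $s$ exists exactly when $s$ precedes $s+1$ in $v$. So for $k=1$, the condition in Theorem~\ref{thm:B} says that $2,\dots,N-1$ occur in decreasing order in $v$. By \cite[Lemma~4.2]{AGR}, this is equivalent to $w\in S_n(\calP)$. In that case, the products in Proposition~\ref{prop:sufficient} repeat no $x_r$. Conversely, such products specialize to squarefree monomials.
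\end{proof}

\section{The Adams--Reiner conjecture}\label{sec:AR}

\subsection{Face rings as limits}

A \emph{boolean complex} $\Delta$ is given by a finite poset of faces with a least element $\varnothing$, in which every lower interval is a Boolean lattice. Subcomplexes are nonempty lower order ideals. For a face $F$, write $|F|$ for its rank, $\overline F$ for the subcomplex of faces below it, and $\partial F=\overline F\setminus\{F\}$.

Stanley's face ring $\bK[\Delta]$ has a generator $x_F$ of degree $|F|$ for each nonempty face. For a simplicial complex it is the Stanley--Reisner ring, with $x_F=\prod_{t\in F}x_t$. We need only the following facts \cite{Stanley}; see also \cite[Section~2]{BM}.
\begin{itemize}
\item The \emph{standard monomials} $x_{F_1}\cdots x_{F_l}$, for multichains $F_1\le\dots\le F_l$ of nonempty faces, form a basis.
\item For a subcomplex $\Gamma$, setting $x_F=0$ for $F\notin\Gamma$ defines a surjective ring map $\bK[\Delta]\to\bK[\Gamma]$.
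\end{itemize}
The ring $\bK[\Sd\Delta]$ has generators $\xi_F$ of degree $|F|$, with $\xi_F\xi_{F'}=0$ for incomparable $F,F'$. It has the same two properties. The variable $\theta_k$ acts on the two rings by $\sum_{|F|=k}x_F$ and $\sum_{|F|=k}\xi_F$, respectively, and the restriction maps are $\bK[\theta]$-linear.

The following description is standard; see \cite[Section~3.5]{BP}.

\begin{lemma}\label{lem:limit}
For every subcomplex $\Gamma$, restriction gives isomorphisms
\[
\bK[\Gamma]\cong\varprojlim_{F\in\Gamma}\bK[\overline F],\qquad\bK[\Sd\Gamma]\cong\varprojlim_{F\in\Gamma}\bK[\Sd\overline F].
\]
\end{lemma}

\begin{proof}
Consider a standard monomial with largest face $H$, taking $H=\varnothing$ for the monomial $1$. It restricts to itself on $\overline F$ if $H\le F$, and to zero otherwise. In a compatible family $(f_F)$, its coefficient is therefore the same in every $f_F$ with $F\ge H$. These common coefficients define the unique element that restricts to the family.
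\end{proof}

\subsection{The proof of Theorem C}

We construct the isomorphism one face at a time. This uses freeness only for the polynomial ring of a single simplex, which is why no Cohen--Macaulay hypothesis is needed. Averaging over the group is also used in \cite{BM}, in the Cohen--Macaulay case.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $G$ be a group of automorphisms, possibly trivial, with $|G|$ invertible in $\bK$. We construct graded $\bK[\theta]$-linear isomorphisms
\[
\phi_F\colon\bK[\overline F]\longrightarrow\bK[\Sd\overline F]\qquad(F\in\Delta)
\]
that commute with restriction to smaller faces and satisfy $\phi_{gF}=g\phi_Fg^{-1}$ for $g\in G$. We use induction on $|F|$, starting with the identity of $\bK$ for $F=\varnothing$.

Let $e\ge1$, and suppose the maps have been constructed for all faces of rank less than $e$. Choose a representative $F$ of a $G$-orbit of faces of rank $e$, with stabilizer $G_F$. By Lemma~\ref{lem:limit}, the maps already constructed assemble into a $G_F$-equivariant graded $\bK[\theta]$-linear isomorphism
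\[
\psi\colon\bK[\partial F]\longrightarrow\bK[\Sd\partial F].
\]
Put $M=\bK[\overline F]$ and $M'=\bK[\Sd\overline F]$. The variables $\theta_k$ with $k>e$ act as zero on both. The variable $\theta_e$ acts as $x_F$ on $M$ and as $\xi_F$ on $M'$. So the restriction maps identify
\[
M/\theta_eM=\bK[\partial F],\qquad M'/\theta_eM'=\bK[\Sd\partial F].
\]

The ring $M$ is the polynomial ring on the $e$ vertices of $F$, and $\theta_1,\dots,\theta_e$ act as its elementary symmetric polynomials. Hence $M$ is a graded free module over $\bK[\theta_1,\dots,\theta_e]$. By lifting the images of a homogeneous basis, we can lift the composite
\[
M\longrightarrow M/\theta_eM\xrightarrow{\ \psi\ }M'/\theta_eM'
\]
to a graded $\bK[\theta]$-linear map $\phi\colon M\to M'$. Since $\psi$ is equivariant, the average
\[
\phi_F=\frac1{|G_F|}\sum_{g\in G_F}g\phi g^{-1}
\]
is again a lift, and it is $G_F$-equivariant.

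The map $\phi_F$ is surjective modulo $\theta_e$, so it is surjective by the graded Nakayama lemma. In each degree, $M$ and $M'$ have bases indexed by the same finite set of multichains. So $\phi_F$ is an isomorphism. Because it lifts $\psi$, it commutes with restriction to every proper face of $F$. Now put $\phi_{gF}=g\phi_Fg^{-1}$. This is well defined by $G_F$-equivariance, and it commutes with restriction by the inductive hypothesis. The induction is complete.

By Lemma~\ref{lem:limit}, the limits $\phi_\Gamma=\varprojlim_{F\in\Gamma}\phi_F$ are the required isomorphisms, and $\phi_\Delta$ is $G$-equivariant. Consequently
\begin{equation}\label{eq:tor}
\Tor_r^{\bK[\theta]}(\bK[\Delta],\bK)_N\cong\Tor_r^{\bK[\theta]}(\bK[\Sd\Delta],\bK)_N
\end{equation}
as $\bK G$-modules. The colorful Hochster formula \cite[Theorem~3.3]{AR} identifies the right side of \eqref{eq:tor} with the right side of \eqref{eq:AR}, compatibly with automorphisms. This proves the conjecture whenever $|G|$ is invertible in $\bK$, and in particular proves \eqref{eq:AR} over every field.

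Finally, let $G$ be arbitrary and let $\bK$ have characteristic $p>0$. The class of a finite-dimensional $\bK G$-module in the Grothendieck group is determined by its Brauer character \cite[Sections~14.6 and~18.2]{Serre}. It is therefore determined by the restrictions of the module to the cyclic subgroups of order prime to $p$. We have shown that the two sides of \eqref{eq:tor} are isomorphic over each such subgroup. So their classes are equal.
\end{proof}

\subsection{The proof of Theorem D}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For a subcomplex $\Gamma\subseteq\Delta$, put $B(\Gamma)=\bK[\Sd\Gamma]/(\theta)\bK[\Sd\Gamma]$. Theorem~\ref{thm:C} gives graded isomorphisms $S/(I_n+I_\Gamma)\cong B(\Gamma)$ that commute with restriction.

We recall the computation of $B(\Gamma)$, which is the case $r=0$ of the colorful Hochster formula, in order to see that it is natural in $\Gamma$. Grade $B(\Gamma)$ by $\mathbb{N}^n$, giving $\xi_F$ the $|F|$-th unit vector as its degree. If $\xi_F^2$ divides a standard monomial $\mu$, then $\mu=\theta_{|F|}\cdot(\mu/\xi_F)$. So only squarefree multidegrees survive, and these are indexed by subsets $U\subseteq[n]$.

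The piece $B(\Gamma)_U$ is spanned by the chains of faces with set of sizes $U$. There is one relation for each $k\in U$ and each chain with set of sizes $U\setminus\{k\}$, stating that the sum of its extensions is zero. The dual of $B(\Gamma)_U$ therefore consists of the linear combinations of chains whose coefficients sum to zero over each such set of extensions. Orient chains by increasing size. These combinations are then exactly the cycles in $Z_U(\Gamma)$, and restriction is dual to inclusion of cycles.

The multidegree $U$ has total degree $\wt U$, which gives the first formula. The module in the second formula is the kernel of
\[
S/(I_n+I_\Delta)\longrightarrow\bigoplus_aS/(I_n+I_{\Delta_a}).
\]
This kernel is dual to the direct sum, over all $U$, of the cokernels of $\bigoplus_aZ_U(\Delta_a)\to Z_U(\Delta)$.
\end{proof}

\section{An example: a squarefree union with no equivariant lift}\label{sec:example}

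For a Bruhat antichain $\calW$, put $J_\calW^T=\bigcap_{w\in\calW}J_w^T$. The following example shows that the equivalence of (1) and (2) in Theorem~\ref{thm:A} fails for unions, even in the squarefree case.

\begin{proposition}\label{prop:example}
Let $\calW=\{21345,\ 15243\}\subseteq S_5$. Then
\[
J_\calW=(x_1x_2,\ x_1x_3,\ x_1x_4,\ x_1x_5,\ x_2x_3),
\]
but $J_\calW^T$ is not generated by products of linear forms $x_r-y_s$.
\end{proposition}

\begin{proof}
The core of $w=15243$ is $4132$. It is indecomposable, and its only essential pair is $(2,1)$, with $\alpha=1$ and $\beta=2$. So $J_w=(x_1,x_2x_3)$ by Proposition~\ref{prop:sufficient}. The order ideal $L$ generated by $\calW$ is obtained from $\{v:v\le w\}$ by adding $\sigma_1$. Since $\fraks_{\sigma_1}=x_1$ spans the degree-one part of $J_w$, the ideal $J_\calW$ is the part of $J_w$ of degree at least two. This is $x_1\frakm+(x_2x_3)$. The first claim follows, because $x_2,\dots,x_5$ generate $\frakm$ in $R_5$.

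Suppose that products of forms $x_r-y_s$ generate $J_\calW^T$. Their specializations are monomials that generate $J_\calW$. The images of these monomials under $\rho_{[2,5]}$ generate $\rho_{[2,5]}(J_\calW)=J_{4132}$. By Proposition~\ref{prop:necessary}, one of the images is $x_1x_2$, so one of the specializations is $x_2x_3$. Hence some product $(x_2-y_s)(x_3-y_{s'})$ vanishes on $L$.

However, $L$ contains $\sigma_1$, $\sigma_2$ and $\sigma_3$. For these, the pair $(v(2),v(3))$ equals $(1,3)$, $(3,2)$ and $(2,4)$, respectively. Each of the two factors vanishes at no more than one of these three permutations, which is a contradiction.
\end{proof}

\end{document}
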